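\documentclass[a4paper]{amsart}

\title{Cyclic fixed points of spectra, by a connectivity estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Map}{Map}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\longto}{\longrightarrow}

\begin{document}

\begin{abstract}
A theorem of B{\"o}kstedt, Bruner, Lun{\o}e-Nielsen and Rognes reduces
the Segal conjecture for a bounded below $C_{p^n}$-spectrum, also with
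coefficients and in a range of degrees, to statements about the
group~$C_p$.  We give a short proof, with no finite type hypothesis and
with arbitrary coefficients.  An equivariant map of degree zero between
two spheres shows that the maps in the relevant tower of homotopy orbits
factor through arbitrarily highly connected spectra.  No spectral
sequences, Postnikov towers, group cohomology or completions are used.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime~$p$, and let $G = C_{p^n}$.  The Segal conjecture for a
genuine $G$-spectrum~$X$ is the question of whether $X^G \to X^{hG}$ is a
$p$-adic equivalence.  Ravenel \cite{Ra84} answered it for the sphere
spectrum by induction on~$n$, and Tsalidis \cite{Ts98} found a similar
induction for topological Hochschild homology, valid in high degrees.
B{\"o}kstedt, Bruner, Lun{\o}e-Nielsen and Rognes
\cite[Thms.~2.4 and~2.5]{BBLR14} established the inductive step for all
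bounded below $X$ with mod~$p$ homology of finite type.  The hard part is
to show that a certain homotopy limit vanishes, which they do with
homological Tate spectral sequences followed by an inverse limit of Adams
spectral sequences.

The simplest earlier proof that we know is that of Nikolaus and Scholze
\cite[\S I.2, \S II.4]{NS18}, where the vanishing statement takes the
form of the Tate orbit lemma, and finite type is no longer needed.  They
prove a convergence result for Postnikov towers, use it to reduce to
Eilenberg--Mac\,Lane spectra, and settle that case by a cohomological
calculation.  They also note a shortcut that relies on the
multiplicativity of the Tate construction.  Closely related vanishing
results are derived from the nilpotence of a mod~$p$ Euler class by
Carlsson \cite[\S III]{Ca84}, and by Subramanian
\cite[Lem.~3.10, Cor.~3.11]{Su26}, who again passes through Postnikov
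towers.

\medskip

Our purpose is to give a proof that requires neither the reduction nor
the calculation.  Let $\lambda$ be the standard complex character of~$G$.
The $p$-th power map gives a $G$-map $S(n\lambda) \to S(n\lambda^p)$ of
degree $p^n = |G|$, and changing it near one free orbit makes the degree
zero.  It follows that the inclusion of $S^0$ in the $2n$-dimensional
sphere $S^{n\lambda^p}$ factors equivariantly through a wedge of
$(2n+1)$-spheres.  The $r$-th smash power of this factorization gains $r$
degrees of connectivity, and that is enough to make the homotopy limit
vanish.  The argument is integral, and treats all bounded below~$X$ and
all~$n$ directly.

The ingredients are old.  The $p$-th power map is already central in
\cite[\S3]{BBLR14}, following Ravenel, where it is used through its
effect on mod~$p$ homology.  Altering a degree by the order of the group
is a standard device from the equivariant Hopf theorem
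\cite[\S II.4]{tD87}.  The resulting map expresses the failure of the
Borsuk--Ulam theorem for~$C_{p^2}$, about which much more precise
results are due to Stolz \cite{St89} and Meyer \cite{Me98}; see also
Crabb \cite{Cr22}.  Gaining connectivity from smash powers is familiar
from Adams resolutions.  What appears to be new is the use of this
unstable map to prove the vanishing by a count of dimensions.

\section{Statement of results}

We work with genuine $G$-spectra \cite{LMS86}, and all constructions are
derived.  A $G$-spectrum $X$ is called \emph{$b$-connective} if its
underlying non-equivariant homotopy groups $\pi_m(X)$ vanish for $m < b$,
and \emph{bounded below} if this holds for some integer~$b$.  These terms
impose no condition on any fixed point spectra.

\begin{definition} \label{def:coconn}
Let $W$ be any spectrum, and let $k \in \Z \cup \{-\infty\}$.  Following
\cite{BBLR14}, call a spectrum $Y$ \emph{$(W,k)$-coconnected} if
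$\pi_m F(W,Y) = 0$ for every integer $m \ge k$, and call a map
$(W,k)$-coconnected if its homotopy fiber is so.
\end{definition}

\begin{example}
If $W$ is the Moore spectrum $S^{-1}\!/p^\infty$, then $F(W,Y)$ is the
$p$-completion of~$Y$, and the $(W,-\infty)$-coconnected maps are the
$p$-adic equivalences.  If $W$ is the dual of a finite spectrum~$V$, the
condition on a map is that it be injective on $V_k(-)$ and bijective on
$V_m(-)$ for $m > k$.  The integral case $V = S$ is allowed.
\end{example}

\begin{definition} \label{def:gamma}
Let $n \ge 1$, let $C$ be the subgroup of order~$p$ in $G = C_{p^n}$,
and put $\bar G = G/C$.  The first map in the cofiber sequence
$EG_+ \to S^0 \to \widetilde{EG}$ induces the comparison map
$$
\Gamma_n(X) \colon X^G \longto F(EG_+, X)^G = X^{hG} \,,
$$
with homotopy fiber $F(\widetilde{EG}, X)^G$.  The subscript records the
order of the group.  Since $EG$ is also a model for $EC$, the comparison
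map $\Gamma_1(X) \colon X^C \to F(EG_+, X)^C = X^{hC}$ is a map of
$\bar G$-spectra.  Since every nontrivial subgroup of~$G$ contains~$C$,
the geometric fixed point $\bar G$-spectrum is
$$
\Phi^C X = (\widetilde{EG} \wedge X)^C \,.
$$
Iterating this construction $e$ times gives the $C_{p^{n-e}}$-spectrum
$\Phi^{C_{p^e}} X$.
\end{definition}

\begin{theorem} \label{thm:step}
For each bounded below $G$-spectrum $X$ there is a natural homotopy fiber
sequence
\begin{equation} \label{eq:fibers}
\hofib \Gamma_{n-1}(\Phi^C X) \longto \hofib \Gamma_n(X)
	\longto (\hofib \Gamma_1(X))^{h\bar G} \,.
\end{equation}
If $X^C \to X^{hC}$ and $(\Phi^C X)^{\bar G} \to (\Phi^C X)^{h\bar G}$
are both $(W,k)$-coconnected, then so is $X^G \to X^{hG}$.
\end{theorem}

\begin{theorem} \label{thm:all}
Let $X$ be a $G$-spectrum, and put $Y_e = \Phi^{C_{p^e}} X$.  If $Y_e$ is
bounded below and $Y_e^{C_p} \to Y_e^{hC_p}$ is $(W,k)$-coconnected for
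each $0 \le e < n$, then $X^G \to X^{hG}$ is $(W,k)$-coconnected.
\end{theorem}

These statements contain Theorems~2.4 and~2.5 of \cite{BBLR14}, where it
is also assumed that mod~$p$ homology is of finite type and that $W$ lies
in the localizing ideal generated by $S^{-1}\!/p^\infty$.  The added
generality can also be extracted from \cite{NS18}, so our contribution is
the proof.

The two applications in \cite[Thms.~2.7 and~2.8]{BBLR14} follow as they
do there.  We use B{\"o}kstedt's equivariant models
\cite[\S2.4]{HM97} for smash powers and topological Hochschild homology,
applied to flat and convergent symmetric spectra.

\begin{corollary} \label{cor:appl}
\textup{(a)}  If $B$ is a bounded below symmetric spectrum with
$H_*(B;\F_p)$ of finite type, then $\Gamma_n(B^{\wedge p^n})$ is a
$p$-adic equivalence for all $n \ge 1$.

\textup{(b)}  If $B$ is a connective symmetric ring spectrum and
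$\Gamma_1(THH(B))$ is $(W,k)$-coconnected, then so is $\Gamma_n(THH(B))$
for all $n \ge 1$.
\end{corollary}

\section{Constructions and proofs}

\begin{definition}
View $G$ as the group of $p^n$-th roots of unity.  Let $\lambda$ and
$\mu = \lambda^p$ denote $\C$ with $g \in G$ acting by multiplication
by~$g$ and by~$g^p$, respectively.  For a representation $V$ we write
$S(V)$ for the unit sphere and $S^V$ for the one-point compactification.
The latter is the unreduced suspension of the former, and the two cone
points give the inclusion $S^0 \subset S^V$.  As $\mu$ is a faithful
character of~$\bar G$, we may take
$$
E\bar G = S(\infty\mu)
\qquad\text{and}\qquad
\widetilde{E\bar G} = S^{\infty\mu} \,.
$$
We regard $\bar G$-spaces as $G$-spaces with trivial $C$-action.
\end{definition}

We shall use three foundational equivalences from
\cite[Chs.~I--III]{LMS86}.  For a $G$-spectrum~$Y$, a based $\bar G$-CW
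complex~$A$ and a finite-dimensional $G$-representation~$V$, they read
\begin{align}
F(A, Y)^G &\simeq F(A, Y^C)^{\bar G}
	&&\text{(fixed point adjunction),} \label{eq:adj} \\
F(S^V, Y) &\simeq Y \wedge S^{-V}
	&&\text{(invertibility of $S^V$),} \label{eq:dual} \\
(EG_+ \wedge Y)^G &\simeq Y_{hG}
	&&\text{(Adams equivalence),} \label{eq:adams}
\end{align}
and they are natural.  Being a homotopy colimit, $Y_{hG}$ is
$b$-connective whenever $Y$ is.

\begin{lemma} \label{lem:K}
The inclusion $S^0 \subset S^{n\mu}$ is a composite of based $G$-maps
$$
S^0 \longto K \longto S^{n\mu} \,,
$$
where $K$ is a finite $G$-CW complex that is non-equivariantly homotopy
equivalent to a wedge of $(2n+1)$-spheres.
\end{lemma}

\begin{proof}
The join of $n$ copies of the map $z \mapsto z^p$ from $S(\lambda)$ to
$S(\mu)$ is a $G$-map
$$
f \colon S(n\lambda) \longto S(n\mu)
$$
of degree~$p^n$ between $(2n-1)$-spheres.  The action on $S(n\lambda)$ is
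free, so we can choose a small closed round disc $D \subset S(n\lambda)$
whose $p^n$ translates are pairwise disjoint.  By shrinking $D$ to its
center within a slightly larger disc, and doing the same at each
translate, we deform $f$ to a $G$-map that is constant on~$D$.  Now
redefine it on~$D$ to be a map $D \to D/\partial D \to S(n\mu)$ of
degree~$-1$, with the same value on~$\partial D$, and redefine it on the
translates of~$D$ by equivariance.  The group preserves the orientations
of both spheres, so each translate contributes~$-1$.  The new $G$-map
$f'$ therefore has degree $p^n - p^n = 0$, and is non-equivariantly
null-homotopic.

The join $J = G * S(n\lambda)$ consists of $p^n$ cones on $S(n\lambda)$,
glued along their common base and freely permuted by~$G$.  Extend $f'$
over one cone by a null-homotopy, and over the others by equivariance.
This gives a $G$-map $J \to S(n\mu)$.  Collapsing one cone shows that $J$
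is non-equivariantly homotopy equivalent to a wedge of $2n$-spheres.  The
unreduced suspension of $\emptyset \to J \to S(n\mu)$ is the required
factorization.
\end{proof}

\begin{proposition} \label{prop:vanish}
If $X$ is a bounded below $G$-spectrum, then
$F(S^{\infty\mu}, EG_+ \wedge X)^G$ is contractible.
\end{proposition}

\begin{proof}
Let $X$ be $b$-connective, put $U = n\mu$, and let
$Z_j = F(S^{jU}, EG_+ \wedge X)$ for $j \ge 0$.  The spectrum in question
is $\holim_j Z_j^G$.  Under the identification
$Z_{j+r} = F(S^{rU}, Z_j)$, the tower map $Z_{j+r} \to Z_j$ is
restriction along $S^0 \subset S^{rU}$.  By the $r$-th smash power of the
factorization in Lemma~\ref{lem:K}, it equals the composite
$$
Z_{j+r} \wedge S^0 \longto Z_{j+r} \wedge K^{\wedge r}
	\longto Z_{j+r} \wedge S^{rU}
	\overset{\mathrm{ev}}{\longto} Z_j \,.
$$
Hence $Z_{j+r}^G \to Z_j^G$ factors through
$$
(Z_{j+r} \wedge K^{\wedge r})^G \simeq
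	(X \wedge S^{-(j+r)U} \wedge K^{\wedge r})_{hG} \,,
$$
where we have used \eqref{eq:dual} and~\eqref{eq:adams}.  This spectrum
has no homotopy below degree
$$
b - 2n(j+r) + (2n+1)r = b - 2nj + r \,.
$$
For given $m$ and~$j$, the homomorphism
$\pi_m(Z_{j+r}^G) \to \pi_m(Z_j^G)$ is thus zero as soon as
$r > m + 2nj - b$.  So $\lim$ and $\lim^1$ both vanish on each tower
$\{\pi_m(Z_j^G)\}_j$, and Milnor's exact sequence shows that
$\holim_j Z_j^G$ is contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
The $G$-space $E\bar G \times EG$ is free and contractible, so it is a
model for~$EG$.  The projections $E\bar G \times EG \to E\bar G \to *$
therefore factor $\Gamma_n(X)$ as
$$
X^G \overset{\alpha}{\longto} F(E\bar G_+, X)^G
	\overset{\beta}{\longto} F(E\bar G_+, F(EG_+, X))^G
	\simeq X^{hG} \,.
$$
By~\eqref{eq:adj} the map $\beta$ is $\Gamma_1(X)^{h\bar G}$, so
$\hofib \beta \simeq (\hofib \Gamma_1(X))^{h\bar G}$.  For $\alpha$ we
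find
$$
\hofib \alpha \simeq F(S^{\infty\mu}, X)^G
	\overset{\simeq}{\longto}
	F(S^{\infty\mu}, \widetilde{EG} \wedge X)^G
	\simeq F(\widetilde{E\bar G}, \Phi^C X)^{\bar G}
	\simeq \hofib \Gamma_{n-1}(\Phi^C X) \,.
$$
The arrow is an equivalence because its homotopy fiber is the spectrum in
Proposition~\ref{prop:vanish}, and the equivalence after it
is~\eqref{eq:adj}.  The homotopy fiber sequence
$\hofib \alpha \to \hofib(\beta\alpha) \to \hofib \beta$ now
gives~\eqref{eq:fibers}.

For the second claim we may assume that $k$ is an integer, since the case
$k = -\infty$ follows by letting $k$ vary.  A spectrum $Y$ is then
$(W,k)$-coconnected precisely when the mapping space
$\Map(\Sigma^k W, Y)$ is weakly contractible.  This property passes to
homotopy limits, and in particular to homotopy fixed points.  The
hypotheses thus make both outer terms of~\eqref{eq:fibers}
$(W,k)$-coconnected.  So is the middle term, by the long exact sequence
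for $\pi_* F(W,-)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For $n = 1$ the conclusion is one of the hypotheses.  For $n \ge 2$, the
hypotheses on $Y_1, \dots, Y_{n-1}$ are those of the theorem for the
$\bar G$-spectrum $\Phi^C X$.  By induction $\Gamma_{n-1}(\Phi^C X)$ is
$(W,k)$-coconnected, and Theorem~\ref{thm:step} applies to $X = Y_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:appl}]
We check the hypotheses of Theorem~\ref{thm:all}, as in \cite{BBLR14}.
In case~(b), $THH(B)$ is connective, and its cyclotomic structure
\cite[Prop.~2.5]{HM97} gives $C_{p^{n-e}}$-equivalences
$Y_e \simeq THH(B)$.  In case~(a), the proof of the same result in
simplicial degree zero gives $Y_e \simeq B^{\wedge p^{n-e}}$.  As a
$C_p$-spectrum this is $M^{\wedge p}$, where $M = B^{\wedge p^{n-e-1}}$
is bounded below with mod~$p$ homology of finite type.  For every
such~$M$, the map $\Gamma_1(M^{\wedge p})$ is a $p$-adic equivalence by
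\cite[Thm.~5.13]{LR12}.
\end{proof}

We end with two remarks, not used above, that relate the argument to
earlier ones.

\begin{remark}
The $\bar G$-spectrum $Y = (EG_+ \wedge X)^C$ has underlying spectrum
$X_{hC}$.  It is $\bar G$-free, so $Y_{h\bar G} \simeq Y^{\bar G}$.
By~\eqref{eq:adj}, Proposition~\ref{prop:vanish} says that also
$Y^{\bar G} \simeq Y^{h\bar G}$.  The composite is the norm map, so the
Tate construction $(X_{hC})^{t\bar G}$ is contractible.  For $n = 2$ we
have therefore reproved the Tate orbit lemma \cite[Lem.~I.2.1]{NS18}.
That lemma fails for $KU$ with the trivial action
\cite[Ex.~I.2.3]{NS18}, so the lower bound in
Proposition~\ref{prop:vanish} cannot be dropped.
\end{remark}

\begin{remark}
The obstruction to mapping the $2n$-skeleton of $EG$ equivariantly to
$S(n\mu)$ is the Euler class
$e(n\mu) = p^n c_1(\lambda)^n \in H^{2n}(BG;\Z)$, which is zero because
$|G| = p^n$.  This gives another construction of a complex $K$ as in
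Lemma~\ref{lem:K}.  The lemma is thus a geometric form of the nilpotence
of Euler classes exploited in \cite{Ca84} and \cite{Su26}.  Once that
nilpotence is realized by a map of $G$-spaces, it can be smashed with $X$
itself, which is why no reduction to Eilenberg--Mac\,Lane spectra is
needed.
\end{remark}

\end{document}
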